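\documentclass[a4paper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage[hmargin=2cm, vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\title{Rigidity and classification of quantum wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\ii}{id}
\DeclareMathOperator{\Ir}{Irr}
\DeclareMathOperator{\Mor}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
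\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
We classify the wreath products of a non-abelian simple compact group $G$ by an arbitrary transitive quantum permutation group. They are defined by two families of commutation relations and their list does not depend on $G$. For instance, there are exactly five wreath products by $S_{N}$ when $N\geqslant 6$. We also prove that for any compact quantum group $\G$ and any $N\geqslant 5$, the quantum groups between $S_{N}^{+}$ and $\G\wr_{*}S_{N}^{+}$ are exactly the amalgamated free wreath products. Both results come from a rigidity theorem for tensor categories. In a category generated by a non-abelian simple subcategory and an arbitrary subcategory not containing it, all morphisms are generated by those involving at most four objects of the simple one.
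\end{abstract}

\maketitle

\section{Introduction}

A group $G$ and a permutation group $H$ have one wreath product. As soon as algebras of functions are allowed to be noncommutative, they have several. The largest is the free wreath product of J.\,Bichon \cite{bichon}, whose representation theory was described in \cite{LT} and \cite{TW}. A.\,Freslon and A.\,Skalski \cite{FS} used averaged partitions to obtain $G\wr S_{N}$ and $G\wr_{*}S_{N}^{+}$ from one construction, and amalgamated versions appeared later in \cite{freslon} and \cite{FT}. These works lead to the problem of finding \emph{all} the quantum wreath products of two given objects. For $G=\Z_{2}$ and $H=S_{N}$ there are already infinitely many, including the group-theoretical easy quantum groups of S.\,Raum and M.\,Weber \cite{RW}.

The same problem has a categorical form, which goes back to the composed subfactors of D.\,Bisch and U.\,Haagerup \cite{BH}. It was formulated by M.\,Izumi, S.\,Morrison and D.\,Penneys \cite{IMP}, who asked for the \emph{composites} of two tensor categories $\CC$ and $\DD$, that is to say for the quotients of their free product. For pointed categories, this includes the description of all the quotients of a free product of groups. The classifications that we know of concern the Fibonacci category, composed with itself or with a pointed category. They are due to Izumi--Morrison--Penneys and Z.\,Liu \cite{liu}, to C.\,Edie-Michell \cite{EM} and, very recently, to H.\,He and Z.\,Liu \cite{HL1, HL2}.

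The aim of this paper is to treat the case where $\CC$ is any other simple category and $\DD$ is \emph{arbitrary}. Neither category is assumed to be finite or finitely generated. We attach to a composite two subsets of $\Ir(\DD)$. The first one, $\NN$, consists of the objects which normalise $\CC$. The second one, $E$, records the conjugates of $\CC$ which commute with $\CC$. Theorem \ref{thm:rigidity} states that a composite has no proper quotient with the same pair $(\NN, E)$. As a consequence, all its morphisms are generated by those involving at most four objects of $\CC$. This applies for instance to the composition of a Temperley--Lieb subfactor of index at least $4$ with any finite index subfactor whose bimodule category does not contain the Temperley--Lieb one.

For quantum groups we turn this rigidity into two complete classifications. In the first one the base is arbitrary: for any compact quantum group $\G$ and $N\geqslant 5$, the quantum groups
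\begin{equation*}
S_{N}^{+}\subset \K\subset \G\wr_{*}S_{N}^{+}
\end{equation*}
are exactly the amalgamated free wreath products of the quantum subgroups of $\G$ (Theorem \ref{thm:top}). In the second one the acting quantum group $\HH$ is arbitrary and $G$ is a non-abelian simple group, finite or compact. The quantum subgroups of $G\wr_{*}\HH$ containing $G^{N}$ and $\HH$ are then in bijection with explicit pairs $(\NN, E)$ which depend only on $\HH$ (Theorem \ref{thm:base}). For $N\geqslant 6$, this gives one wreath product by $S_{N}^{+}$, three by $A_{N}$ and five by $S_{N}$.

The study of a composite through its shortest relation comes from \cite{IMP} and \cite{liu}. Our way of controlling all the further relations is modelled on the exchange condition for Coxeter groups and on the gate property of buildings \cite{tits}. The main point is that a non-invertible first letter of a simple object $X$ can be read in $X\overline{X}$, and that a long relation would force all the letters to have the same dimension.

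The paper is organised as follows. Section \ref{sec:prelim} fixes the notations and associates a category of bimodules to a wreath product. Section \ref{sec:composites} contains the proof of the rigidity theorem. We apply it to wreath products by $S_{N}^{+}$ in Section \ref{sec:top} and to wreath products of simple groups in Section \ref{sec:base}. Section \ref{sec:general} discusses the hypotheses and what remains open.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{NT} for compact quantum groups, C*-tensor categories and Tannaka--Krein duality.

\subsection{Tensor categories}

All our categories are rigid C*-tensor categories with simple unit $\one$, closed under direct sums and subobjects. A \emph{subcategory} is a full one with the same properties. We write $XY$ for $X\otimes Y$, and $X\prec Y$ if $X$ is a simple subobject of $Y$. Isomorphic objects are identified. If $X$ is simple and $\mathcal{A}$ is a subcategory, the \emph{coset} $X\mathcal{A}$ is the set of simple subobjects of the objects $Xa$, $a\in\mathcal{A}$. By Frobenius reciprocity, these cosets partition the simple objects. The same holds for the cosets $\mathcal{A}X$ and for double cosets.

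\begin{de}
A category $\CC$ is \emph{non-abelian simple} if it has no proper non-trivial subcategory, no invertible object other than $\one$, and at least three simple objects. Its non-trivial simple objects are called \emph{letters}.
\end{de}

A non-trivial category satisfying the first condition but not the two others is pointed of prime order or Fibonacci \cite{ostrik}. Examples of non-abelian simple categories are $\Rep(G)$, for $G$ a non-abelian simple compact group, and the categories with the fusion rules of $SO(3)$.

\begin{lem}\label{lem:dims}
A non-abelian simple category has two letters of different dimensions.
\end{lem}

\begin{proof}
Assume that all the letters have dimension $\delta>1$. Decomposing $c\overline{c}'$ for two distinct letters shows that $\delta$ is an integer. Decomposing $c\overline{c}$ then shows that $\delta$ divides $1$.
\end{proof}

\subsection{Free wreath products}

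Let $\HH$ be a compact quantum group with a representation $v=(v_{ij})_{1\leqslant i,j\leqslant N}$ which is a magic unitary and has only constant fixed vectors. The main example is a transitive quantum subgroup of $S_{N}^{+}$, but $v$ need not be faithful. For a compact quantum group $\G$, the Hopf $*$-algebra $\OO(\G\wr_{*}\HH)$ of \cite{bichon} is generated by $\OO(\HH)$ and $N$ copies $\nu_{i}(\OO(\G))$ of $\OO(\G)$, with the relations $[\nu_{i}(a), v_{ij}]=0$. Its coproduct extends that of $\HH$ and is such that
\begin{equation}\label{eq:alpha}
\left(\nu_{i}(u^{\alpha}_{rs})v_{ij}\right)_{(i,r),(j,s)}
\end{equation}
is a representation for each representation $u^{\alpha}$ of $\G$ on a space $H_{\alpha}$. Sending each $\nu_{i}$ to the counit realises $\HH$ as a quantum subgroup. Sending instead $\OO(\HH)$ to $\C$ and making the copies commute realises $\G^{N}=\G_{1}\times\dots\times\G_{N}$ as a quantum subgroup.

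\subsection{Equivariant bimodules}\label{subsec:bimodules}

Let $\HH\subset\K\subset\G\wr_{*}\HH$. We denote by $\BB(\K)$ the category of bimodules over the algebra $\C^{N}$ in $\Rep(\K)$. Concretely, an object is a finite-dimensional Hilbert space $V=\bigoplus V_{ik}$ with a unitary representation of $\K$ whose coefficients satisfy
\begin{equation*}
U^{V}_{\xi,\eta}=v_{ij}U^{V}_{\xi,\eta}v_{kl}\qquad (\xi\in V_{ik},\ \eta\in V_{jl}).
\end{equation*}
The morphisms are the intertwiners preserving the bigrading. The tensor product is the subrepresentation $\bigoplus_{m}V_{im}\otimes W_{mk}$ of $V\otimes W$, and the unit is $v$. An object is \emph{diagonal} if $V_{ik}=0$ for $i\neq k$. If it is moreover non-zero, then every $V_{ii}$ is non-zero, because $\one\prec V\overline{V}$.

The matrices \eqref{eq:alpha} define diagonal objects $[\alpha]$, and $\alpha\mapsto[\alpha]$ is a tensor functor. Any representation $u$ gives an object $\widehat{u}=v\otimes u\otimes v$, bigraded by the outer indices. We set $J=v\otimes v$.

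\begin{lem}\label{lem:bimodules}
The category $\BB(\HH)$ is a subcategory of $\BB(\K)$, and generates it together with the objects $[\alpha]$. If $\K\subset\K'\subset\G\wr_{*}\HH$ and the restriction functor $\BB(\K')\to\BB(\K)$ is full, then $\K=\K'$.
\end{lem}

\begin{proof}
The composition $\OO(\HH)\to\OO(\K)\to\OO(\HH)$ is the identity, which gives the first assertion. Any object $V$ embeds in $JVJ=\widehat{V}$, and $\widehat{u\otimes u'}$ embeds in $\widehat{u}\,\widehat{u}'$. Since the matrices \eqref{eq:alpha} and the representations of $\HH$ generate $\Rep(\K)$, the second assertion follows. Lastly, a vector $\xi$ is fixed in $u$ if and only if $\ii\otimes\xi\otimes\ii:J\to\widehat{u}$ is a morphism. If the functor is full, then $\K$ and $\K'$ have the same fixed vectors in every representation of $\K'$, hence are equal.
\end{proof}

For $d_{0},\dots,d_{k}\in\BB(\HH)$, we identify the space of $d_{0}[\alpha_{1}]d_{1}\cdots[\alpha_{k}]d_{k}$ with
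\begin{equation*}
H_{\alpha_{1}}\otimes\dots\otimes H_{\alpha_{k}}\otimes (d_{0}\cdots d_{k}).
\end{equation*}
The subgroup $\HH$ acts only on the last factor. A morphism between two such objects is therefore a sum of maps $s\otimes t$, with $s$ linear and $t$ a morphism of $\BB(\HH)$. For any object $V$, both $[\alpha]V$ and $V[\alpha]$ have underlying space $H_{\alpha}\otimes V$. We call the identity of this space the \emph{flip}.

\section{Composites with a simple category}\label{sec:composites}

In this section, $\CC$ is a non-abelian simple category and $\DD$ is an arbitrary category. A \emph{composite} is a category $\EE$ generated by $\CC$ and $\DD$ as subcategories, with $\CC\not\subset\DD$. By simplicity, no letter then belongs to $\DD$. Conjugation exchanges left and right, so that each statement below has a mirror version.

\subsection{Words and free objects}

A \emph{word} is a product $l_{1}\cdots l_{n}$ of letters and of simple objects of $\DD$. Its \emph{length} is the number of its letters and its \emph{weight} is the product of their dimensions. The length $\ell(X)$ of a simple object $X$ is the least length of a word containing it, and such a word is said to be \emph{reduced} for $X$. The function $\ell$ is subadditive, invariant under conjugation and constant on $\DD X\DD$. It varies by at most $1$ on $\CC X$. We say that $X$ is \emph{left minimal} if it has minimal length in $\CC X$.

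If $X\prec l_{1}\cdots l_{n}$, there are simple objects $\one=X_{0},X_{1},\dots,X_{n}=X$ with $X_{j}\prec X_{j-1}l_{j}$. When the word is reduced, we call this sequence a \emph{geodesic} with \emph{steps} $l_{j}$. Its initial segments are again geodesics.

\begin{de}
A simple object $X$ is \emph{left-free} if $X\overline{X}$ contains no letter, \emph{right-free} if $\overline{X}$ is left-free, and \emph{bifree} if it is both. A \emph{transporter} is a bifree object such that $\CC X=X\CC$.
\end{de}

If $X$ is left-free, then $\Mor(cX,c'X)=\Mor(c,c')$ for all $c,c'\in\CC$. The objects $cX$, for $c\in\Ir(\CC)$, are thus simple and distinct, and they form the coset $\CC X$. Since letters are not invertible, $X$ is the only left-free object of this coset. If $X$ is a transporter, then for each letter $c$ there is a letter $c'$ of the same dimension with $cX=Xc'$, and conversely.

\begin{lem}\label{lem:goursat}
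Let $X$ be left-free and let $\mathcal{A}$ be $\CC$ or $\DD$. If some element of $X\mathcal{A}$ is not left-free, then $\CC X\subset X\mathcal{A}$.
\end{lem}

\begin{proof}
Let $S$ be the set of $c\in\Ir(\CC)$ such that $cX\in X\mathcal{A}$. If $cX\prec Xa$ and $c'X\prec Xa'$, then $c''X\prec Xaa'$ for all $c''\prec cc'$. Moreover, $\overline{c}X\prec X\overline{a}$ by Frobenius reciprocity. Thus $S$ spans a subcategory of $\CC$. By assumption, some $Xa\overline{a}\overline{X}$ contains a letter $c$. Then $cX\prec Xa\overline{a}$, so that $c\in S$ and $S=\Ir(\CC)$.
\end{proof}

Applying this lemma and its mirror version, we get for a bifree object $X$ and any letter $c$ that
\begin{equation}\label{eq:transporter}
X\text{ is a transporter}\iff Xc\text{ is not left-free}\iff cX\text{ is not right-free}.
\end{equation}

\subsection{The gate property}

Let $(G_{k})$ be the statement that every left minimal object of length at most $k$ is left-free. It is equivalent to its mirror version, and $(G_{0})$ holds because $\DD$ contains no letter. Under $(G_{k})$, a coset containing an object of length at most $k$ has a left-free object, which is its only object of minimal length.

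\begin{lem}\label{lem:exchange}
Assume $(G_{k-1})$. Let $X$ be of length $k$ and not left-free. Consider a geodesic ending at $X$, let $X_{j}$ be its first term which is not left-free and set $Z=X_{j-1}$. Then one of the following holds.
\begin{enumerate}
\item The step $l_{j}$ is a letter and $Z$ is a transporter. Moreover $X=cX'$, where $c$ is a letter with $\dim c=\dim l_{j}$, and $X'$ is left-free with reduced word $l_{1}\cdots l_{j-1}l_{j+1}\cdots l_{n}$.
\item We have $\ell(Z)=k$, $X\in Z\DD$ and $\CC X\subset Z\DD$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $l_{j}$ is a letter. Then $\ell(X_{j})=\ell(Z)+1$, so that $Z$ is right minimal, hence right-free. By \eqref{eq:transporter} it is a transporter, and $X_{j}=Zl_{j}=cZ$ for a letter $c$ with $\dim c=\dim l_{j}$. Therefore $X\prec cX'$ for some $X'\prec Zl_{j+1}\cdots l_{n}$. This $X'$ has length $k-1$ and is left minimal, hence is left-free.

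If $l_{j}\in\DD$, then $\CC Z\subset Z\DD$ by Lemma \ref{lem:goursat}. All the elements of $\CC Z$ are then left minimal, and $(G_{k-1})$ forces $\ell(Z)=k$. The remaining steps thus lie in $\DD$, and $\CC X\subset\CC Z\DD\subset Z\DD$.
\end{proof}

\begin{lem}\label{lem:weight}
Assume $(G_{k-1})$. If $\ell(X)\leqslant k$, then all the reduced words for $X$ have the same weight $w(X)$. It depends only on $\DD X\DD$.
\end{lem}

\begin{proof}
The set of weights of the reduced words for $X$ depends only on $\DD X\DD$. We argue by induction on $\ell(X)$, and may assume that $\ell(X)\geqslant 1$. Deleting the steps which precede the first letter of a reduced word, we may also assume that $X$ is not left minimal. Then $X=cX'$ for a unique letter $c$ and a unique left-free $X'$, of length $\ell(X)-1$. Case (2) of Lemma \ref{lem:exchange} cannot occur, since $\ell$ is not constant on $\CC X$. By case (1), every reduced word for $X$ has weight $\dim(c)w(X')$.
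\end{proof}

\begin{thm}\label{thm:gate}
The statement $(G_{k})$ holds for all $k$.
\end{thm}

\begin{proof}
Assume $(G_{k-1})$. Suppose that $X$ is left minimal of length $k$ and not left-free. We are then in case (2) of Lemma \ref{lem:exchange}, so that
\begin{equation}\label{eq:constant}
\ell\text{ and }w\text{ are constant on }\CC X.
\end{equation}
Let $c$ be the last letter of the geodesic and let $Y$ be the term preceding it. The object $Y$ has length $k-1$ and is right minimal, hence right-free, and the next term is $Yc$. Both $Y$ and $Yc$ are left-free, so that $Y$ is not a transporter. Moreover $Yc\in Z\DD$, hence $\CC(Yc)\subset Z\DD$.

Let $z$ be any letter. By \eqref{eq:transporter}, $zY$ is right-free, and it has length $k$ and weight $\dim(z)w(Y)$. The simple object $zYc$ lies in $Z\DD$, hence has length $k$ and weight $w(Yc)=\dim(c)w(Y)$. It is not right-free. It is however right minimal: by $(G_{k-1})$, a shorter element of $(zY)\CC$ would be right-free, hence equal to $zY$. The mirror version of \eqref{eq:constant} now gives $w(zY)=w(zYc)$. Thus $\dim z=\dim c$ for every letter $z$, contradicting Lemma \ref{lem:dims}.
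\end{proof}

From now on we use without mention that left-free means left minimal. Every simple object is uniquely of the form $cX'$ with $c\in\Ir(\CC)$ and $X'$ left-free, and $\ell(cX')=\ell(X')+1$ if $c$ is a letter. Weights multiply whenever lengths add. Only case (1) of Lemma \ref{lem:exchange} can occur, and we refer to it as the \emph{exchange property}. Conversely, if a letter of a geodesic follows a transporter, then this letter can be moved to the left, so that the endpoint is not left-free.

\subsection{Transporters and edges}

We now show that long transporters are products of short ones. This requires a cancellation property.

\begin{lem}\label{lem:cancel}
Let $T$ be a transporter of length at most $1$, let $Y$ be simple and let $Z\prec TY$ be bifree with $\ell(Z)=\ell(T)+\ell(Y)$. Then $Z$ is a transporter if and only if $Y$ is one.
\end{lem}

\begin{proof}
If $Y=cW$ with $c$ a letter and $W$ left-free, then $Z\prec c'TW$ is not left minimal. The same argument works on the right, so that $Y$ is bifree. If $Y$ is a transporter, then $Zc\prec c'TY$ is not left minimal, and $Z$ is a transporter by \eqref{eq:transporter}.

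Assume now that $Z$ is a transporter and that $Y$ is not. For any letter $c$, there are letters $c_{1}$ and $c_{2}$ of dimension $\dim c$ such that
\begin{equation*}
Z\prec\overline{c}Zc_{2}\subset\overline{c}\,TYc_{2}=Tc_{1}Yc_{2}.
\end{equation*}
By \eqref{eq:transporter}, $c_{1}Yc_{2}$ is simple, of length $\ell(Y)+2$ and weight $\dim(c)^{2}w(Y)$. It is contained in $\overline{T}Z$. Thus $\ell(T)=1$, and its weight is also $w(T)w(Z)=w(T)^{2}w(Y)$. This contradicts Lemma \ref{lem:dims}.
\end{proof}

\begin{lem}\label{lem:product}
If $T_{1}$ and $T_{2}$ are transporters of length at most $1$, then every $Y\prec T_{1}T_{2}$ is a transporter.
\end{lem}

\begin{proof}
If $\ell(T_{1})=0$, then $\ell(Y)=\ell(T_{2})$ and $T_{2}\prec\overline{T}_{1}Y$. The first lines of the previous proof show that $Y$ is bifree, and Lemma \ref{lem:cancel} applies. The case $\ell(T_{2})=0$ is symmetric, so let both lengths be $1$.

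If $\ell(Y)=0$, apply Lemma \ref{lem:cancel} to $T_{2}\prec\overline{T}_{1}Y$.

Let $\ell(Y)=1$. If $Y=cW$ with $c$ a letter and $W\in\DD$, then $\overline{c}T_{1}\prec W\overline{T}_{2}$, although $\overline{c}T_{1}$ has length $2$. By this and its mirror version, $Y$ is bifree. For a letter $c$ we have $Yc\prec c'T_{1}T_{2}$. If $Y$ were not a transporter, then $\overline{c}'Yc$ would be a simple subobject of $T_{1}T_{2}$ of length $3$, which is impossible.

Let $\ell(Y)=2$ and write $T_{2}\prec dcd'$. Take a geodesic to $Y$ which passes through $T_{1}$ and ends with the steps $d$, $c$, $d'$. If $Y$ is not left-free, the exchange property gives a transporter in $T_{1}d$. By Lemma \ref{lem:cancel}, $d$ is then a transporter, which contradicts the left-freeness of $T_{2}$. By symmetry $Y$ is bifree, and Lemma \ref{lem:cancel} applies again.
\end{proof}

\begin{de}
The \emph{normaliser} of a composite is the subcategory $\NN\subset\DD$ spanned by the transporters of length $0$. An object $d\in\Ir(\DD)$ is an \emph{edge} if the coset $(dc)\DD$ contains a transporter for some letter $c$. The set of edges is denoted by $E$.
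\end{de}

Note that $\NN$ is indeed a subcategory by Lemma \ref{lem:product}, and that it contains no edge. If $d$ is invertible and not in $\NN$, it is an edge as soon as $d\CC\overline{d}$ commutes with $\CC$, which explains the name.

\begin{prop}\label{prop:square}
If $d_{0}c_{1}d_{1}\cdots c_{k}d_{k}$ is a reduced word for a transporter, with $k\geqslant 1$, then $(d_{0}z)\DD$ and $(\overline{d}_{0}z)\DD$ contain transporters for every letter $z$. In particular $d_{0}$ is an edge. The set $E$ is stable under conjugation and is a union of double cosets of $\NN$.
\end{prop}

\begin{proof}
Let $T$ be the transporter and let $z$ be a letter, with $zT=Tz'$. Choose $Y\prec d_{1}c_{2}\cdots d_{k}$ such that $T\prec d_{0}c_{1}Y$. Then $Y$ is left-free, and $c_{1}Y\in\DD T$ is right-free because $T$ is. Hence $X=c_{1}Yz'$ is simple of length $k+1$, and $Yz'$ is left-free. Since $c_{1}Y\prec\overline{d}_{0}T$, we have
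\begin{equation*}
X\prec\overline{d}_{0}Tz'=\overline{d}_{0}zT\subset\overline{d}_{0}\,z\,d_{0}c_{1}d_{1}\cdots c_{k}d_{k},
\end{equation*}
and this word is reduced. The exchange property singles out one of its letters. This letter is not $z$, since $d_{0}$ would otherwise be a transporter and $T$ would not be left-free. Hence there is $1\leqslant i\leqslant k$ such that
\begin{equation}\label{eq:rotate}
\dim c_{i}=\dim c_{1}\ \text{ and }\ \overline{d}_{0}\,z\,d_{0}c_{1}\cdots c_{i-1}d_{i-1}\ \text{ is a reduced word for a transporter.}
\end{equation}

Consider now all the reduced words for transporters which have the above form and start with $d_{0}$ or $\overline{d}_{0}$. Let $m\geqslant 1$ be their least length. For such a word of length $m$, we must have $i=m$ in \eqref{eq:rotate}. Its first and last letters thus have the same dimension, and \eqref{eq:rotate} produces another such word, whose first letter $z$ is arbitrary. If $m\geqslant 2$, we get $\dim z=\dim c_{m-1}$ for all $z$, contradicting Lemma \ref{lem:dims}. Therefore $m=1$, and applying \eqref{eq:rotate} once or twice gives the first assertion.

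It follows that $\overline{E}=E$. If $dc\prec Td''$ with $T$ a transporter of length $1$, and if $d'\prec nd$ with $n\in\NN$, then $d'c\prec nTd''$. So $d'$ is an edge by Lemma \ref{lem:product}, and the last assertion follows.
\end{proof}

\subsection{Rigidity}

We can now prove the main result of this section.

\begin{thm}\label{thm:rigidity}
Let $\EE'$ and $\EE$ be composites of $\CC$ and $\DD$, with invariants $(\NN',E')$ and $(\NN,E)$. Let $F:\EE'\to\EE$ be a unitary tensor functor which is the identity on $\CC$ and on $\DD$. If $\NN\subset\NN'$ and $E\subset E'$, then $F$ is an equivalence.
\end{thm}

\begin{proof}
We prove two statements about simple objects $X\in\EE'$ of length at most $k$.
\begin{itemize}
\item[$(L_{k})$] All the simple subobjects of $F(X)$ have length $\ell(X)$.
\item[$(T_{k})$] If $F(X)$ contains a transporter, then $X$ is a transporter.
\end{itemize}
The statements $(L_{0})$ and $(T_{-1})$ are trivial. Assume $(L_{k})$ and $(T_{k-1})$.

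An object of length $k+1$ lies in a coset $\DD(cY)$, with $c$ a letter and $Y$ left-free of length $k$. To prove $(L_{k+1})$, it is enough to show that every $Y^{*}\prec F(Y)$ is left-free. Take a geodesic $(Y_{j})$ ending at $Y$. Going backwards, choose a sequence $Y_{j}^{*}\prec F(Y_{j})$ with the same steps ending at $Y^{*}$. It is a geodesic by $(L_{k})$. If $Y^{*}$ is not left-free, then some letter of this geodesic follows a transporter $Y_{j}^{*}$. By $(T_{k-1})$, $Y_{j}$ is a transporter, so that $Y$ is not left-free, a contradiction.

We turn to $(T_{k})$. For $k=0$ it is the inclusion $\NN\subset\NN'$. Let $\ell(X)=k\geqslant 1$ and let $T\prec F(X)$ be a transporter. If $X$ were not left minimal, then by $(L_{k})$ neither would be $T$. The same holds on the right, so that $X$ is bifree. A reduced word $d_{0}c_{1}\cdots d_{k}$ for $X$ is also reduced for $T$, hence $d_{0}\in E\subset E'$ by Proposition \ref{prop:square}. By the same proposition, $(d_{0}c_{1})\DD$ contains a transporter $S$ of $\EE'$. Consequently $X\prec SY$ with $\ell(Y)=k-1$, and
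\begin{equation*}
T\prec S^{*}Y^{*}\quad\text{for some }S^{*}\prec F(S)\text{ and }Y^{*}\prec F(Y).
\end{equation*}
We already know $(L_{2})$. Applied to $cS$ and $Sc$ for all letters $c$, it shows that $S^{*}$ is bifree. As $S^{*}c\prec c'F(S)$ is not left minimal, $S^{*}$ is a transporter. By Lemma \ref{lem:cancel} in $\EE$, so is $Y^{*}$. Then $Y$ is a transporter by $(T_{k-1})$, and so is $X$ by Lemma \ref{lem:cancel} in $\EE'$.

Thus $(L_{k})$ holds for all $k$. Since $F$ is the identity on $\DD$, it follows that $F(X)$ does not contain $\one$ for any simple $X\neq\one$. By Frobenius reciprocity $F$ is fully faithful. It is essentially surjective because $\CC$ and $\DD$ generate $\EE$.
\end{proof}

\begin{cor}\label{cor:four}
The morphisms of any composite are generated by those of $\CC$, those of $\DD$, and morphisms of the forms
\begin{equation*}
c\,n\longrightarrow n\,c'\qquad\text{and}\qquad z\,d\,c\,d'\longrightarrow d\,c\,d'\,z',
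\end{equation*}
where $c,c',z,z'$ are letters, $n\in\Ir(\NN)$, $d\in E$ and $d'\in\Ir(\DD)$.
\end{cor}

\begin{proof}
These morphisms generate a composite $\EE'$ with a functor to $\EE$, and clearly $\NN\subset\NN'$. Let $T\prec dcd'$ be a transporter of $\EE$, with projection $p$. A unitary $zT\to Tz'$ extends by zero to a morphism $\Phi$ of the second form, with $\Phi^{*}\Phi=\ii_{z}\otimes p$. Taking a partial trace, we see that $p$ belongs to $\EE'$. Hence $T$ is a transporter of $\EE'$ and $E\subset E'$. Theorem \ref{thm:rigidity} concludes the proof.
\end{proof}

\section{Wreath products by the quantum permutation group}\label{sec:top}

Let $\LL$ be a quotient of $\G$, meaning that $\OO(\LL)$ is a Hopf $*$-subalgebra of $\OO(\G)$. The \emph{amalgamated free wreath product} $\G\wr_{*,\LL}S_{N}^{+}$ of \cite{freslon} is the quantum subgroup of $\G\wr_{*}S_{N}^{+}$ defined by the relations $\nu_{i}(a)=\nu_{k}(a)$, for $a\in\OO(\LL)$ and all $i,k$.

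\begin{thm}\label{thm:top}
Let $\G$ be any compact quantum group and let $N\geqslant 5$. Every quantum group $S_{N}^{+}\subset\K\subset\G\wr_{*}S_{N}^{+}$ is equal to $\G'\wr_{*,\LL}S_{N}^{+}$ for a unique quantum subgroup $\G'$ of $\G$ and a unique quotient $\LL$ of $\G'$.
\end{thm}

\begin{proof}
Set $\CC=\BB(S_{N}^{+})$. It is generated by $J$, and the algebras $\End(J^{k})$ are Temperley--Lieb algebras by \cite{banica}. Thus $\CC$ has the fusion rules of $SO(3)$, and $J=\one\oplus f$ with $f$ a letter of dimension $\delta=N-1$.

The morphisms $[\alpha]\to[\beta]$ in $\BB(\K)$ are of the form $s\otimes\ii$. By Tannaka--Krein duality, the maps $s$ are the intertwiners of a quantum subgroup $\G'\subset\G$. Summing the intertwining relations over $j$ shows that each $\nu_{i}$ factors through $\OO(\G')$. We may therefore assume that $\G'=\G$, so that the objects $[\alpha]$ form a subcategory $\DD\simeq\Rep(\G)$. As $f$ is not diagonal, $\BB(\K)$ is a composite of $\CC$ and $\DD$.

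Let $[\alpha]\in\Ir(\NN)$. By restriction to $S_{N}^{+}$, there is an isomorphism $f[\alpha]\to[\alpha]f$ of the form $s\otimes\ii$. Then $s^{2}\otimes\ii$ is an isomorphism $ff[\alpha]\to[\alpha]ff$. Restricting it to the summands $\one$ and $f$ of $ff$, we see that $s^{2}$ is both scalar and proportional to $s$. Hence $s$ is scalar and the flip $J[\alpha]\to[\alpha]J$ is a morphism. This reads
\begin{equation*}
v_{ij}\nu_{k}(u^{\alpha}_{rt})v_{kl}=v_{ij}\nu_{i}(u^{\alpha}_{rt})v_{kl},
\end{equation*}
which is equivalent to $\nu_{k}(u^{\alpha}_{rt})=\nu_{i}(u^{\alpha}_{rt})$. Let $\LL$ be the quotient of $\G$ with $\Rep(\LL)=\NN$ and set $\K'=\G\wr_{*,\LL}S_{N}^{+}$. We have shown that $\K\subset\K'$ and that the normaliser of $\BB(\K')$ contains $\NN$.

We claim that $\BB(\K)$ has no edge. Otherwise there is a transporter $T\prec dfd'$. Since $f$ is the only letter of its dimension, there is a unitary $\phi:fT\to Tf$. Bending the two $f$-strands gives a morphism $\widetilde{\phi}:Tf\to fT$ between simple objects, with $\Tr(\widetilde{\phi}^{*}\widetilde{\phi})=\Tr(\phi^{*}\phi)$. So $\widetilde{\phi}$ is unitary too. The restriction of $T$ to $S_{N}^{+}$ is a multiple of $f$, hence
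\begin{equation*}
\phi=u_{0}\otimes P_{0}+u_{1}\otimes P_{1}+u_{2}\otimes P_{2},
\end{equation*}
where the $u_{j}$ are unitary matrices and the $P_{j}$ are the minimal projections of $\End(ff)$. Their traces are $1$, $\delta$ and $\delta^{2}-\delta-1$. The compression of $\widetilde{\phi}$ to the summand $\one$ of $ff$ is $\delta^{-1}\sum_{j}\Tr(P_{j})u_{j}$. It must be a contraction, so that
\begin{equation*}
(\delta^{2}-\delta-1)-\delta-1\leqslant\delta.
\end{equation*}
This fails for $\delta\geqslant 4$, which proves the claim.

Theorem \ref{thm:rigidity} now applies to $\BB(\K')\to\BB(\K)$, and $\K=\K'$ by Lemma \ref{lem:bimodules}. For uniqueness, note that $v_{ij}\mapsto\delta_{ij}$ maps $\OO(\K)$ onto the free product of $N$ copies of $\OO(\G')$ amalgamated over $\OO(\LL)$. Thus $\OO(\G')=\nu_{1}(\OO(\G))$, and $\OO(\LL)$ is the subalgebra on which $\nu_{1}=\nu_{2}$.
\end{proof}

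\section{Wreath products of simple groups}\label{sec:base}

In this section, $G$ is a non-abelian simple compact group. It is thus either finite, or a connected simple Lie group with trivial centre. The pair $(\HH,v)$ is as in Section \ref{sec:prelim}.

\begin{de}
A \emph{wreath product} of $G$ by $\HH$ is a quantum subgroup of $G\wr_{*}\HH$ which contains $G^{N}$ and $\HH$.
\end{de}

Let $\K$ be a wreath product. A morphism $[\alpha]\to[\beta]$ is equivariant for $\HH$ and for $G^{N}$, hence comes from an intertwiner of $G$. The objects $[\alpha]$ thus form a subcategory $\CC\simeq\Rep(G)$. It is not contained in $\DD=\BB(\HH)$, on which $G^{N}$ acts trivially. Hence $\BB(\K)$ is a composite, and we may speak of the invariants $(\NN,E)$ of $\K$.

\subsection{Admissible pairs}

We say that a diagonal object $V$ \emph{commutes with the base} if
\begin{equation}\label{eq:commute}
\left[\nu_{i}(a),U^{V}_{\xi,\eta}\right]=0\qquad(1\leqslant i\leqslant N,\ a\in\OO(G),\ \xi\in V_{ii},\ \eta\in V).
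\end{equation}
This is equivalent to the flips $[\alpha]V\to V[\alpha]$ being morphisms for all $\alpha$. Such relations therefore define quantum subgroups, and they pass to subobjects.

For $d\in\DD$ and $q\in\End(d\overline{d})$, let $\widetilde{q}\in\End(\overline{d}d)$ be the rotation of $q$, obtained by bending its left output and its right input.

\begin{de}
Let $\NN$ be a subcategory of $\BB(\HH)$ consisting of diagonal objects. An \emph{$\NN$-square} at $d$ is a non-zero projection $q\in\End(d\overline{d})$ such that both $q$ and $\widetilde{q}$ factor through objects of $\NN$. Let $E$ be a set of simple objects of $\BB(\HH)$ outside $\NN$. The pair $(\NN,E)$ is \emph{admissible} if $E$ is stable under conjugation, is a union of double cosets of $\NN$, and if there is an $\NN$-square at each $d\in E$.
\end{de}

Assume that the objects of $\NN$ commute with the base and let $q$ be an $\NN$-square at $d$. Then $\ii\otimes\widetilde{q}:\overline{d}d[\alpha]\to[\alpha]\overline{d}d$ is a morphism. Rotating back, so is $\ii\otimes q\in\End(d[\alpha]\overline{d})$. Its range is a diagonal object, which we denote by $T(q,\alpha)$.

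\begin{de}
For an admissible pair, $\K(\NN,E)$ is the quantum subgroup of $G\wr_{*}\HH$ defined by the relations \eqref{eq:commute} for all $V\in\NN$ and for all $V=T(q,\alpha)$, where $q$ is an $\NN$-square at an element of $E$ and $\alpha\in\Ir(G)$.
\end{de}

These relations hold in $\HH$ and in $G^{N}$, so that $\K(\NN,E)$ is a wreath product.

\subsection{The invariants of a wreath product}

We first check that the abstract isomorphisms provided by Section \ref{sec:composites} come from commutation relations. For finite groups, this uses the following fact.

\begin{lem}\label{lem:grading}
Let $G$ be finite and let $c$ be a non-trivial irreducible representation of minimal dimension $n$. Let $M_{n}(\C)=\bigoplus_{g\in G}B_{g}$ be a grading of $*$-algebra such that $c(h)B_{g}c(h)^{*}=B_{hgh^{-1}}$ for all $g,h$. Then $B_{e}=M_{n}(\C)$.
\end{lem}

\begin{proof}
By minimality of $n$, an invariant unital $*$-subalgebra of dimension at most $n$ is reduced to the scalars. This applies to the centre of $B_{e}$, so that $M_{n}(\C)=B_{e}\otimes B_{e}'$. It then applies to one of these two factors. If $B_{e}=\C$, each non-zero $B_{g}$ is spanned by a unitary. The support of the grading is then a normal subgroup of order $n^{2}$, which is impossible since $1<n^{2}<\vert G\vert$.
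\end{proof}

\begin{prop}\label{prop:invariants}
Let $\K$ be a wreath product with invariants $(\NN,E)$ and let $d\in\Ir(\DD)$.
\begin{enumerate}
\item $d\in\NN$ if and only if $d$ is diagonal and commutes with the base.
\item If $d\notin\NN$, then $d\in E$ if and only if $T(q,\alpha)$ commutes with the base for some $\NN$-square $q$ at $d$ and some non-trivial $\alpha\in\Ir(G)$.
\end{enumerate}
In particular, $(\NN,E)$ is admissible.
\end{prop}

\begin{proof}
A transporter $T$ of length at most $1$ is diagonal. Indeed, let $i\neq k$ and let $\tau$ be the representation of $G_{i}$ on $T_{ik}$. Since $[z]T=T[z']$, the representation $z\otimes\tau$ is a multiple of $\tau$ for all $z$. So $\tau$ is zero or contains every irreducible representation. But it contains at most two of them.

If $d\in\NN$, an isomorphism $[z]d\to d[z']$ has the form $s\otimes\ii$, and $s$ is $G$-equivariant. Hence the flip is a morphism. The converse is clear, which proves (1).

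Let $d\notin\NN$. By the exchange property, the simple subobjects of $d[\alpha]\overline{d}$ are bifree. Those which commute with the base are therefore transporters, which proves the ``if'' part of (2). For the converse, let $d$ be an edge and let $c$ be a non-trivial irreducible representation of $G$ of minimal dimension. By Proposition \ref{prop:square}, there is a transporter $T\prec d[c]d'$. We proceed in four steps.

\emph{Step 1: two subobjects of $T\overline{T}$.} The projection onto $T$ commutes with $G^{N}$. It therefore acts trivially on $H_{c}$ and preserves the middle index. Fixing $i$, we thus have
\begin{equation*}
T_{ii}=H_{c}\otimes M,\qquad M=\bigoplus_{m}M_{m},\qquad M_{m}\subset d_{im}\otimes d'_{mi},
\end{equation*}
and $G^{N}$ acts on $H_{c}\otimes M_{m}$ through $G_{m}$. We identify $(T\overline{T})_{ii}$ with $B=B(T_{ii})$. Inserting the duality morphism $\one\to d'\overline{d'}$ and projecting gives a non-zero morphism
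\begin{equation*}
\ii\otimes r:d[c\otimes\overline{c}]\overline{d}\longrightarrow T\overline{T}.
\end{equation*}
Let $X$ be its image and let $X^{0}$ be the image of $d\overline{d}$. Then $X_{ii}=B(H_{c})\otimes\mathcal{S}$ and $X^{0}_{ii}=1\otimes\mathcal{S}$, where $\mathcal{S}$ is the compression of $\bigoplus_{m}B(d_{im})\otimes 1$ to $M$.

\emph{Step 2: a coaction.} For $z\in\Rep(G)$, choose a unitary $\phi:[z]T\to T[z']$ and define a $*$-homomorphism
\begin{equation*}
\beta_{z}:B\to B(H_{z})\otimes B,\qquad\beta_{z}(x)=\phi^{*}(x\otimes 1)\phi.
\end{equation*}
It is the fibre at $(i,i)$ of a morphism $T\overline{T}\to[z]T\overline{T}[\overline{z}]$. Since $T$ is right-free, it does not depend on $\phi$ and is natural in $z$. Moreover, $\beta_{y\otimes z}=(\ii\otimes\beta_{z})\beta_{y}$. Hence the formula $(\omega\circ z)\cdot x=(\omega\otimes\ii)\beta_{z}(x)$ makes $B$ a module algebra over $\OO(G)$, equivariantly for the conjugation actions of $G=G_{i}$.

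We claim that the fibre of any subobject of $T\overline{T}$ is a submodule. By Lemma \ref{lem:product}, the simple subobjects $S$, $S'$ of $T\overline{T}$ are transporters. For $z$ irreducible, $\Mor(S,[z]S'[\overline{z}])=\Mor(S[z],[z]S')$ thus vanishes unless $S=S'$, and has dimension at most $1$. On an isotypic component $S\otimes\C^{t}$ we then have $\beta_{z}=\beta_{z}^{S}\otimes b_{z}$ for an invertible matrix $b_{z}$. If $x\prec y\otimes z$, then $b_{x}$ is proportional to $b_{z}b_{y}$. The $z$ for which $b_{z}$ is scalar therefore span a subcategory, which contains every $y\otimes\overline{y}$. So all the $b_{z}$ are scalar, and the claim follows.

\emph{Step 3: $\beta_{z}(x)=1\otimes x$ for $x\in X_{ii}$.} Assume first that $G$ is connected. The joint eigenvalues of $\OO(G)$ on $B$ form a finite conjugation-invariant subset of the complexification of $G$, which must be $\{e\}$. A normalised positive definite function in $\OO(G)$ thus acts by a unipotent contraction, that is by the identity. Such functions span $\OO(G)$, and we are done.

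Assume now that $G$ is finite. The module structure is then a grading of the $*$-algebra $B$, and $h\in G_{i}$ sends degree $g$ to degree $hgh^{-1}$. As $G$ has trivial centre, a graded subspace fixed pointwise by $G_{i}$ lies in degree $e$. This applies to $1\otimes\mathcal{S}$. So if $A$ is the $*$-algebra generated by $\mathcal{S}$, then $B(H_{c})\otimes A$ is graded and $1\otimes A$ lies in degree $e$. Taking the relative commutant, $B(H_{c})\otimes p$ is graded for each minimal central projection $p$ of $A$. Such a $p$ is supported on a single $M_{m}$. If $m\neq i$, then $G_{i}$ fixes $B(H_{c})\otimes p$ pointwise. If $m=i$, Lemma \ref{lem:grading} applies. In both cases $B(H_{c})\otimes p$ lies in degree $e$, and hence so does $B(H_{c})\otimes A$.

\emph{Step 4: conclusion.} Step 3 holds for every $i$. By rotation, it says that the flips $X[z]\to[z]X$ are morphisms, so that $X$ commutes with the base. Let $q$ be the support projection of $r$. For each $\alpha\prec c\otimes\overline{c}$, the map $\ii\otimes q\in\End(d[\alpha]\overline{d})$ is a morphism whose range embeds in $X$. For trivial $\alpha$, this shows that the range of $q$ lies in $\NN$. For non-trivial $\alpha$, rotating gives a morphism $\ii\otimes\widetilde{q}:\overline{d}d[\alpha]\to[\alpha]\overline{d}d$. The flip $n[\alpha]\to[\alpha]n$ is then a morphism for each simple $n$ in the range of $\widetilde{q}$, so that $n\in\NN$ by \eqref{eq:transporter}. Thus $q$ is an $\NN$-square and $T(q,\alpha)$ commutes with the base.

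Admissibility follows from (1), (2) and Proposition \ref{prop:square}.
\end{proof}

\subsection{The classification}

It remains to show that the defining relations of $\K(\NN,E)$ do not imply other relations of the same kind.

\begin{prop}\label{prop:existence}
If $(\NN,E)$ is admissible, then the invariants of $\K(\NN,E)$ are $(\NN,E)$.
\end{prop}

\begin{proof}
We construct representations of $\OO(\K(\NN,E))$. For $V\in\Ir(\DD)$, let $\OO_{i}(V)\subset\OO(\HH)$ be the span of the coefficients $U^{V}_{\xi,\eta}$ with $\xi\in V_{i1}$ and $\eta\in V$. For fixed $i$, these spaces span $\OO(\HH)$, as one sees on the objects $\widehat{u}$. They are also orthogonal for the Haar state $h$. Indeed, for $\xi\in V_{i1}$ and $\xi'\in W_{i1}$, the numbers $h((U^{V}_{\xi,\eta})^{*}U^{W}_{\xi',\eta'})$ are the entries of an intertwiner. It preserves the bigrading, because the projections in a row of $v$ are orthogonal and lie in the centraliser of $h$.

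For a coset $\lambda=\NN V$, let $\Pi_{i,\lambda}$ be the projection of $L^{2}(\HH)$ onto the sum of the spaces $\OO_{i}(W)$, $W\in\lambda$. For any $W\in\DD$, let $P_{\lambda}\in\End(W)$ be the projection onto the components lying in $\lambda$. Then
\begin{equation*}
\Pi_{i,\lambda}U^{W}_{\xi,\eta}=U^{W}_{\xi,P_{\lambda}\eta}=U^{W}_{P_{\lambda}\xi,\eta}\qquad(\xi\in W_{i1}).
\end{equation*}
Given $*$-representations $\rho_{\lambda}$ of $\OO(G)$ on a Hilbert space $L$, let $\OO(\HH)$ act on $L\otimes L^{2}(\HH)$ by left multiplication and set
\begin{equation*}
\nu_{i}(a)=\sum_{\lambda}\rho_{\lambda}(a)\otimes\Pi_{i,\lambda}.
\end{equation*}
For $n$ diagonal and $\xi\in n_{ii}$, multiplication by $U^{n}_{\xi,\eta}$ sends $\OO_{i}(V)$ into the sum of the spaces $\OO_{i}(W)$ with $W\prec nV$. Thus \eqref{eq:commute} holds for all the objects of $\NN$. In particular $\nu_{i}(a)$ commutes with $v_{ij}$.

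Let now $q$ be an $\NN$-square at $d$, and let $\xi$, $\eta$ lie in the range of $q$, with $\xi$ of degree $(i,i)$. Let $t$ be the coefficient of $T(q,\alpha)$ given by $\xi$, $\eta$ and $u^{\alpha}_{rs}$. It is a linear combination of products $U^{d}_{\xi_{1},\eta_{1}}\nu_{m}(u^{\alpha}_{rs})U^{\overline{d}}_{\xi_{2},\eta_{2}}$, with $\xi_{1}\in d_{im}$. For $V\in\lambda$, $\xi'\in V_{i1}$, $\eta'\in V$ and $x\in L$, we obtain
\begin{equation}\label{eq:commutator}
[\nu_{i}(a),t]\left(x\otimes U^{V}_{\xi',\eta'}\right)=\sum_{\mu}\left[\rho_{\lambda}(a),\rho_{\mu}(u^{\alpha}_{rs})\right]x\otimes U^{d\overline{d}V}_{\xi\otimes\xi',\,(\ii_{d}\otimes P_{\mu})(\eta\otimes\eta')}.
\end{equation}
Here we used that $\xi\otimes\xi'$ lies in the range of $P_{\lambda}$, because the range of $q$ is in $\NN$. Only the cosets $\mu$ meeting $\overline{d}V$ contribute to the sum.

Take first for $\rho_{\NN}$ a faithful representation and for all the other $\rho_{\lambda}$ multiples of the counit. As $\OO(G)$ is commutative, \eqref{eq:commutator} always vanishes and we get a representation of $\OO(\K(\NN,E))$. If $d_{0}\notin\NN$ is simple and diagonal and $0\neq\xi\in(d_{0})_{11}$, then $U^{d_{0}}_{\xi,\xi}$ sends $v_{11}\in\OO_{1}(\one)$ to a non-zero element of $\OO_{1}(d_{0})$. So $d_{0}$ does not commute with the base. By Proposition \ref{prop:invariants}, the normaliser of $\K(\NN,E)$ is $\NN$, and the elements of $E$ are edges.

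Let then $d_{0}$ be simple and outside $\NN\cup E$. Take for $\rho_{\NN}$ and $\rho_{\NN\overline{d}_{0}}$ the two canonical embeddings in a faithful representation of $C(G)*C(G)$, and multiples of the counit for the other cosets. A non-zero term in \eqref{eq:commutator} requires $\{\lambda,\mu\}=\{\NN,\NN\overline{d}_{0}\}$, hence that $d$ or $\overline{d}$ lies in $\NN d_{0}\NN$. This does not happen for $d\in E$, so that we again have a representation of $\OO(\K(\NN,E))$. For $d=d_{0}$, $V=\one$, $i=1$ and $\xi=\eta\neq 0$, the right-hand side of \eqref{eq:commutator} becomes
\begin{equation*}
\left[\rho_{\NN}(a),\rho_{\NN\overline{d}_{0}}(u^{\alpha}_{rs})\right]x\otimes U^{d\overline{d}}_{\xi,\xi}.
\end{equation*}
If $\alpha$ is non-trivial, this is non-zero for suitable $a$, $r$, $s$ and $x$. By Proposition \ref{prop:invariants}, $d_{0}$ is not an edge.
\end{proof}

\begin{thm}\label{thm:base}
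Let $G$ be a non-abelian simple compact group. The map $(\NN,E)\mapsto\K(\NN,E)$ is a bijection from the admissible pairs of $\BB(\HH)$ onto the wreath products of $G$ by $\HH$.
\end{thm}

\begin{proof}
The map is injective by Proposition \ref{prop:existence}. Let $\K$ be a wreath product with invariants $(\NN,E)$. By Proposition \ref{prop:invariants} this pair is admissible, and for each $d\in E$ some object $T(q_{d},\alpha_{d})$, with $\alpha_{d}$ non-trivial, commutes with the base. Let $\K'$ be defined by the relations \eqref{eq:commute} for these objects and for those of $\NN$. It contains both $\K$ and $\K(\NN,E)$. By Proposition \ref{prop:invariants}, its normaliser is $\NN$ and the elements of $E$ are edges for it. Theorem \ref{thm:rigidity} therefore applies to both restriction functors, and Lemma \ref{lem:bimodules} gives $\K=\K'=\K(\NN,E)$.
\end{proof}

\subsection{Examples}

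Let $\HH=H\subset S_{N}$ be a classical transitive group with point stabiliser $H_{1}$. The objects of $\BB(H)$ are the equivariant vector bundles on $\{1,\dots,N\}^{2}$, and the diagonal ones form a copy of $\Rep(H_{1})$. The possible categories $\NN$ thus correspond to the normal subgroups of $H_{1}$.

For $\NN=\Rep(H_{1})$, the first family of relations says that $C(H)$ is central. The double cosets of $\NN$ are the orbits of $H$ on pairs, and the projection onto the diagonal part of $d\overline{d}$ is always an $\NN$-square. So $E$ is any $H$-invariant graph on $N$ vertices, and the second family of relations says that $\nu_{i}$ and $\nu_{m}$ commute when $i$ and $m$ are adjacent. We obtain the semi-direct products by $H$ of the graph products of \cite{CF}.

\begin{cor}\label{cor:five}
Let $G$ be a non-abelian simple compact group and let $N\geqslant 6$. Then $G$ has exactly one wreath product by $S_{N}^{+}$, three by $A_{N}$ and five by $S_{N}$. If $s\in C(S_{N})$ is the signature, the last five form a chain, obtained from $G\wr_{*}S_{N}$ by imposing respectively
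\begin{enumerate}
\item no relation;
\item $[\nu_{i}(a),s\nu_{i}(b)s]=0$ for all $i$, $a$ and $b$;
\item $[\nu_{i}(a),s]=0$ for all $i$ and $a$;
\item that $C(S_{N})$ is central;
\item that the algebra is commutative, which gives $G\wr S_{N}$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume that the simple objects of $\NN$ are $t$ invertible objects and let $q$ be an $\NN$-square at a simple object $d$. The projection $q$ and the support of $\widetilde{q}$ have trace at most $t$. The rotation of the projection onto an invertible subobject of $d\overline{d}$ has norm $1/\dim d$. Hence
\begin{equation*}
\Tr(q)=\Tr(\widetilde{q}^{*}\widetilde{q})\leqslant t\,\Tr(q)^{2}/\dim(d)^{2},
\end{equation*}
which gives $\dim d\leqslant t$.

The category $\BB(S_{N}^{+})$ is non-abelian simple and $J$ is not diagonal. So $\NN$ is trivial and $E$ is empty.

For $S_{N}$ and $A_{N}$, the non-invertible simple objects have dimension at least $3$. The only non-trivial invertible object is the diagonal bundle given by $s$, in the case of $S_{N}$. There is a single orbit on pairs of distinct points, so that $\NN=\Rep(H_{1})$ allows two sets $E$. For $A_{N}$, the only other admissible pair is the trivial one. For $S_{N}$, either $\NN$ is generated by $s$ and $E=\emptyset$, or $\NN$ is trivial and $E$ is $\emptyset$ or $\{s\}$. Writing \eqref{eq:commute} in each case gives the listed relations.
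\end{proof}

The first wreath product of the corollary is $G\wr_{*}S_{N}^{+}$. For finite $G$, it and the last one are the two partition wreath products which \cite{FS} attaches to the categories of all non-crossing partitions and of all partitions.

\section{Generalisations}\label{sec:general}

Neither of the two exclusions in the definition of a non-abelian simple category can be removed. The dihedral groups give composites of two pointed categories of order $2$ whose shortest relation is arbitrarily long. The Fibonacci category has a composite with the pointed category of order $2$ whose shortest relation involves six letters \cite{IMP, liu}, so that Corollary \ref{cor:four} fails for it.

For a general non-abelian simple category $\CC$, Theorem \ref{thm:rigidity} compares two composites which are linked by a functor. We have not determined which pairs $(\NN,E)$ occur in that generality, since the proof of Proposition \ref{prop:existence} uses the counit of $\OO(G)$. One further invariant is also needed, because the objects of $\NN$ may act on $\CC$ by non-trivial autoequivalences.

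\begin{question}
Is a composite determined up to equivalence by $\NN$, $E$ and the action of $\NN$ on $\CC$? Does the set of such data which occur depend on $\CC$ only through its autoequivalences?
\end{question}

Finally, Theorem \ref{thm:top} starts from a quantum group which is already contained in a free wreath product. It would be interesting to know how much of the structure found in Section \ref{sec:composites} survives in an arbitrary compact quantum group having $S_{N}^{+}$ as a quotient.

\end{document}
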